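\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\fS{\mathfrak{S}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\mathrm{det}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\title[Characters of unitary groups of AF algebras]{A short proof of the
classification of characters for unitary groups of simple AF algebras}
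\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Enomoto--Izumi classification of the
indecomposable characters of the two unitary groups attached to an infinite
dimensional unital simple AF algebra. The proof treats a character as a random
weight, and it needs the irreducible representations of $U(d)$ only for $d\leq 2$.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible representations of an infinite dimensional group are usually too
numerous to be listed. Its finite factor representations are more tractable,
because each of them is determined, up to quasi-equivalence, by a single function
on the group.

\begin{definition}
For a topological group $G$, let $\Char(G)$ be the convex set of continuous
positive definite class functions on $G$ with value $1$ at the identity. Its
elements are the \textit{characters} of $G$. The elements of its extreme boundary
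$\ex\Char(G)$ are the \textit{indecomposable} characters.
\end{definition}

Thoma \cite{Th} found these functions for the infinite symmetric group. For
$U(\infty)$ the list is due to Voiculescu \cite{V}, and its completeness to
Vershik--Kerov \cite{VK} and Boyer \cite{B83}; another proof was given by
Okounkov--Olshanski \cite{OO}. Boyer \cite{B93} went on to consider
$\varinjlim U(2^n)$, and Enomoto--Izumi \cite{EI} settled the case of an arbitrary
unital simple AF algebra. This note is devoted to a simpler proof of their theorem.

We need some notation. Let $A$ be the closure of an increasing union of finite
dimensional $C^*$-algebras $A_n$, all with the same unit, and let $T(A)$ be its
space of tracial states. The unitary group $U(A)$ carries the norm topology. Its
dense subgroup $U_\to(A)=\bigcup_n U(A_n)$ carries the inductive limit topology, so
a function on it is continuous if it is so on each $U(A_n)$. Every
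$\varphi\in\Hom(K_0(A),\Z)$ gives a continuous homomorphism
$\Det_\varphi:U_\to(A)\to\T$, which sends a unitary with spectral decomposition
$\sum_k z_ke_k$ to $\prod_k z_k^{\varphi([e_k])}$.

\begin{theorem}[{\cite[Theorem 1.2]{EI}}]\label{main}
Suppose that the unital AF algebra $A$ is simple and infinite dimensional.
\begin{itemize}
\item[(1)] The indecomposable characters of $U_\to(A)$ are exactly the functions
$$\Det_\varphi\prod_{i=1}^p\tau_i\prod_{j=1}^q\overline{\tau'_j},$$
where $\varphi\in\Hom(K_0(A),\Z)$, $p,q\geq0$, and $\tau_i,\tau'_j\in\ex T(A)$.
\item[(2)] The indecomposable characters of $U(A)$ are exactly the functions
$\prod_{i=1}^p\tau_i\prod_{j=1}^q\overline{\tau'_j}$, where $p,q\geq 0$ and
$\tau_i,\tau'_j\in\ex T(A)$.
\end{itemize}
\end{theorem}

The case of II$_1$ factors follows in a few lines.

\begin{theorem}[{\cite[Theorem 1.5]{EI}}]\label{II1}
Let $(R,\tau)$ be a II$_1$ factor, and give $U(R)$ the strong operator topology.
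Each character of $U(R)$ can be written in exactly one way as
$\sum_{p,q\geq0}c_{p,q}\tau^p\overline{\tau}^q$ with $c_{p,q}\geq0$. The
indecomposable ones are the functions $\tau^p\overline{\tau}^q$.
\end{theorem}

Enomoto and Izumi also deduce from Theorem \ref{main} results on algebras of
tracial rank zero, stable AF algebras and II$_\infty$ factors. We do not revisit
those deductions.

The proof in \cite{EI} approximates a character by irreducible characters of
$U(A_n)$, using the Vershik--Kerov ergodic method. It controls their highest
weights by the Harish-Chandra--Itzykson--Zuber integral and by branching rules, and
it then applies asymptotics of Schur functions. Indecomposability comes from a
Schur--Weyl duality for the hyperfinite II$_1$ factor. Recently Nessonov--Ngo
\cite{NN} found a second proof for the groups $\varinjlim U(N_k)$ of UHF algebras.
They derive it from their classification of the characters of
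$\varinjlim\T^{N_k}\rtimes\fS_{N_k}$, which again uses the ergodic method.

The present proof does not look at highest weights. On a maximal torus of $U(A_n)$,
a character is the Fourier transform of a random weight. The law of this weight is
symmetric and unimodal along each root, and this is all that we use about it.
Symmetry and continuity keep the weight within bounded distance of the weight of a
determinant (Lemma \ref{tight}). Unimodality forces the entries of the difference
to be $0$ or $\pm1$ (Lemma \ref{simple}). The average over the orbit of such a
weight is close to a determinant times a product of traces and their conjugates
(Lemma \ref{sampling}). Letting $n\to\infty$, we obtain an integral formula for
every character. Indecomposability follows from a weak mixing argument.

Several ideas are borrowed. The test element $F$ of Section 3 is essentially that
of \cite{EI}, and the comparison of second and fourth moments goes back to
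\cite[Lemma 5.2]{OO}. Here we make the comparison on a single Weyl group orbit,
where it reduces to a computation with random signs. Restriction to the torus and
its orbit averages are also central in \cite{NN}. Lemma \ref{sampling} is the usual
comparison of sampling with and without replacement, as in \cite{DF}. The compact
operator argument in Section 4 is a standard one in ergodic theory; for finer
results on the tensor representations used there, see \cite{EI}, \cite{N},
\cite{BN}. The exclusion of determinants in Theorem \ref{main}(2), and the passage
from the CAR algebra to II$_1$ factors, follow \cite{EI}. No result of these papers
is used in the proofs.

\section{Preliminaries}

\subsection{Characters and traces}
We use the following textbook facts (see \cite{Di}). Products and complex
conjugates of characters are characters, and a tracial state restricts to a
character of the unitary group. Every character $\psi$ satisfies
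\begin{equation}\label{uc}
|\psi(u)-\psi(v)|^2\leq 2\bigl(1-\Re\psi(v^{-1}u)\bigr).
\end{equation}
A character of a compact group is a countable convex combination of normalized
traces of irreducible representations.

If $\chi=\inpr{\pi(\cdot)\xi}{\xi}$ for a unitary representation $\pi$ of $G$, and
both $\psi$ and $2\chi-\psi$ are positive definite, then
$\psi=\inpr{\pi(\cdot)\xi}{\zeta}$ for a unique $\zeta$ in the closed span of
$\pi(G)\xi$.

The GNS representation of an extreme tracial state generates a finite factor $M$,
and acts on $L^2(M)$. The only vectors of $L^2(M)$ that commute with $M$ are the
scalars.

\subsection{Probability}
We use three standard results (see \cite{Ka}). The Paley--Zygmund inequality says
that a random variable $Z\geq0$ with $0<\E Z^2<\infty$ satisfies
\begin{equation}\label{PZ}
\Prob\bigl(Z\geq \tfrac12\E Z\bigr)\geq\frac{(\E Z)^2}{4\,\E Z^2}.
\end{equation}
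By Prokhorov's theorem, a tight sequence of probability measures on a Polish space
has a weakly convergent subsequence. By Kolmogorov's theorem, consistent
probability measures on a projective sequence of Polish spaces come from a
probability measure on the projective limit.

\subsection{AF algebras}
From now on $A$ is as in Theorem \ref{main}, $G_n=U(A_n)$, and $G=U_\to(A)$. For
$B=A$ or $B$ finite dimensional, put
$$\Omega(B)=\Hom(K_0(B),\Z)\times\bigsqcup_{p,q\geq0}T(B)^p\times T(B)^q,$$
with the topology of pointwise convergence in each coordinate. For a point
$\omega=(\varphi;\tau_1,\dots,\tau_p;\tau'_1,\dots,\tau'_q)$ of $\Omega(B)$, put
$$|\omega|=p+q,\qquad
\chi_\omega=\Det_\varphi\prod_{i=1}^p\tau_i\prod_{j=1}^q\overline{\tau'_j}.$$
This is a character of $G$ if $B=A$, and of $U(B)$ if $B$ is finite dimensional.
Since $K_0(A)=\varinjlim K_0(A_n)$ and $T(A)=\varprojlim T(A_n)$, the space
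$\Omega(A)$ is the projective limit of the Polish spaces $\Omega(A_n)$ under
restriction. For $u\in G_n$, the number $\chi_\omega(u)$ depends only on the
restriction $\omega|_{A_n}$, and it does so continuously.

\begin{lemma}\label{size}
The size $m_n$ of the smallest matrix summand of $A_n$ tends to infinity.
\end{lemma}

\begin{proof}
The sequence is non-decreasing, because the inclusions are unital. If it were
eventually equal to $m$, there would be unital $*$-homomorphisms $A_n\to M_m(\C)$
for all large $n$. A subsequence would converge pointwise on $\bigcup_nA_n$, and
the limit would extend to a unital $*$-homomorphism $A\to M_m(\C)$. This is
impossible, as $A$ is simple and infinite dimensional.
\end{proof}

\section{The characters of finite dimensional unitary groups}

In this section $B=\bigoplus_{i=1}^NM_{d_i}(\C)$ with $m=\min_id_i\geq2$, and
$\chi$ is any character of $U(B)$. If $h\in B$ is self-adjoint with integer
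spectrum, then $\chi(e^{\sqrt{-1}th})=\sum_{k\in\Z}c_ke^{\sqrt{-1}kt}$ for a
probability distribution $(c_k)$ on $\Z$. We write
$$\varepsilon_h(r)=\sum_{|k|>r}c_k.$$
This tends to $0$ as $r\to\infty$, and it depends only on the values of $\chi$ on
the one-parameter group generated by $h$.

Call a self-adjoint $F\in B$ \textit{balanced} if its spectrum lies in
$\{-1,0,1\}$ and, in each summand $M_{d_i}(\C)$, the eigenvalues $1$ and $-1$ have
a common multiplicity $k_i\geq d_i/3$. Such elements exist: take
$k_i=\lfloor d_i/2\rfloor$. We fix one and set
$$\eta(K)=432\,\varepsilon_F\bigl(\sqrt{K/6}\bigr).$$
Our aim is the following estimate.

\begin{prop}\label{finite}
There is a random element $\omega$ of $\Omega(B)$, with first coordinate $\varphi$,
such that for every integer $K\geq1$:
\begin{itemize}
\item[(1)] $\Prob(|\omega|>K)\leq\eta(K)$;
\item[(2)] $\Prob(|\varphi([e])|>2K)\leq\eta(K)+\varepsilon_e(K)$ for every
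projection $e\in B$;
\item[(3)] if $2K<m$, then $|\chi(u)-\E\chi_\omega(u)|\leq2\eta(K)+5K^2/m$ for all
$u\in U(B)$.
\end{itemize}
\end{prop}

\subsection{The random weight}
Choose matrix units in which $F$ is diagonal. The diagonal positions form a set
$X=X_1\sqcup\dots\sqcup X_N$ with $\#X_i=d_i$, and we call the sets $X_i$
\textit{blocks}. The group $\fS$ of permutations of $X$ preserving each block acts
on the lattice of weights $\Z^X$, whose standard basis we denote by $(\delta_x)$.
On the diagonal torus we have
$$\chi(z)=\sum_{w\in\Z^X}P(w)z^w,\qquad z\in\T^X,\quad z^w=\prod_xz(x)^{w(x)},$$
for a unique probability measure $P$ on $\Z^X$. For diagonal $h$, the distribution
$(c_k)$ above is the law of $\inpr{w}{h}=\sum_xw(x)h(x)$ under $P$.

\begin{lemma}\label{string}
The measure $P$ is $\fS$-invariant. If $x,x'$ lie in the same block and
$w(x)-w(x')\geq2$, then $P(w)\leq P(w-\delta_x+\delta_{x'})$.
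\end{lemma}

\begin{proof}
Let $x\neq x'$ lie in one block, and restrict $\chi$ to the subgroup
$U(2)\times\T^{X\setminus\{x,x'\}}$. In an irreducible representation of this
subgroup, the weights have multiplicity one and form a string: they agree outside
$\{x,x'\}$, while $(w(x),w(x'))$ runs through
$$(k,l),\ (k-1,l+1),\ \dots,\ (l,k)$$
for some $k\geq l$. Hence $P$ is a convex combination of uniform measures on
strings. Each of these is invariant under the transposition of $x$ and $x'$, and
satisfies the stated inequality.
\end{proof}

For every weight $w$, choose $a=a_w\in\Z^X$, constant on each block, so as to
minimize $\|w-a\|_2$. Put
$$y=y_w=w-a_w,\qquad V(w)=\|y_w\|_2^2.$$
The function $V$ is $\fS$-invariant. Since $y$ has integer entries, both $\|y\|_1$
and the size of the support of $y$ are at most $V(w)$.

We attach to $w$ a point $\omega(w)\in\Omega(B)$. Its first coordinate $\varphi$
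assigns the value $a(x)$ to the class of the minimal projection at $x$. Let $\tr_x$
be the normalized trace of the summand containing $x$, regarded as an element of
$T(B)$. The traces $\tau_i$ consist of $y(x)$ copies of $\tr_x$ for each $x$ with
$y(x)>0$, and the traces $\tau'_j$ of $-y(x)$ copies for each $x$ with $y(x)<0$.
Thus $|\omega(w)|=\|y\|_1$ and $\Det_\varphi(z)=z^a$.

\subsection{Moment estimate}

\begin{lemma}\label{tight}
For every $K\geq 1$ we have $P(V>K)\leq\eta(K)$.
\end{lemma}

\begin{proof}
Write $F=\sum_j(\delta_{x_j}-\delta_{x'_j})$, where the pairs $\{x_j,x'_j\}$ are
disjoint, each lies in one block, and $k_i$ of them lie in $X_i$. Fix $w$ with
$V=V(w)>K$, let $\sigma$ be uniform in $\fS$, and put
$$D_j=(\sigma w)(x_j)-(\sigma w)(x'_j),\qquad
S=\inpr{\sigma w}{F}=\sum_jD_j,\qquad Q=\sum_jD_j^2.$$
Transposing $x_j$ and $x'_j$ changes the sign of $D_j$ and leaves the other
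differences alone. So the law of $(D_j)$ is unchanged if we multiply its entries by
independent random signs. Averaging over the signs gives
$$\E S^2=\E Q,\qquad \E S^4\leq3\,\E Q^2.$$

Replacing $w$ by $y$ does not change $D_j$, and the pairs are disjoint, so
$Q\leq2V$. For a lower bound, let $V_i=\sum_{x\in X_i}y(x)^2$. This is the minimum
of $\sum_{x\in X_i}(w(x)-c)^2$ over $c\in\Z$. Hence, for a pair in $X_i$,
$$\E D_j^2=\frac1{d_i(d_i-1)}\sum_{x'\in X_i}\sum_{x\in X_i}(w(x)-w(x'))^2
\geq\frac{V_i}{d_i}.$$
As $k_i\geq d_i/3$, we conclude that $\E S^2\geq V/3$ and $\E S^4\leq12V^2$. By
\eqref{PZ}, we have $S^2\geq V/6>K/6$ with probability at least
$1/(4\cdot9\cdot12)=1/432$.

Since $P$ is uniform on each $\fS$-orbit, summing over the orbits with $V>K$ gives
$P(V>K)\leq432\,P\bigl(|\inpr{w}{F}|>\sqrt{K/6}\bigr)=\eta(K)$.
\end{proof}

\subsection{Asymptotic estimate}

\begin{lemma}\label{simple}
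If $2K<m$, the set $W=\{w;\;V(w)\leq K,\ \|y_w\|_\infty\geq2\}$ satisfies
$P(W)\leq2K^2/m$.
\end{lemma}

\begin{proof}
If $b\in\Z^X$ is constant on blocks and $\|w-b\|_2^2\leq K$, then $b$ agrees with
$w$ on more than half of every block. There is at most one such $b$, so $b=a_w$.

For each $w\in W$ fix a point $x$ with $|y_w(x)|\geq2$, and let $s$ be the sign of
$y_w(x)$. The block of $x$ contains more than $m/2$ points $x'$ with $y_w(x')=0$.
For each of them put
$$w'=w-s\delta_x+s\delta_{x'}.$$
Then $P(w)\leq P(w')$ by Lemma \ref{string}. Also $\|w'-a_w\|_2^2<V(w)\leq K$, so
$y_{w'}=y_w-s\delta_x+s\delta_{x'}$ by the first paragraph. The support of $y_{w'}$
has at most $K$ points and contains $x$ and $x'$, and $s=y_{w'}(x')$. Since $w$ is
determined by $w'$, $x$ and $x'$, a given $w'$ arises from at most $K^2$ pairs
$(w,x')$. Summing $P(w)\leq P(w')$ over all pairs, we get $(m/2)P(W)\leq K^2$.
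\end{proof}

\begin{lemma}\label{sampling}
If $V(w)\leq K$ and $\|y_w\|_\infty\leq1$, then for all $z\in\T^X$,
$$\Bigl|\frac1{\#\fS}\sum_{\sigma\in\fS}z^{\sigma w}-\chi_{\omega(w)}(z)\Bigr|
\leq\frac{K^2}m.$$
\end{lemma}

\begin{proof}
For each $x$ in the support of $y$, choose a point $\theta_x$ uniformly from the
block of $x$, independently of the others. Put $Z=z^a\prod_xz(\theta_x)^{y(x)}$.
Since $y(x)=\pm1$ on the support, $\E Z=\chi_{\omega(w)}(z)$. Conditioned on the
points $\theta_x$ being distinct, $Z$ has the law of $z^{\sigma w}$ for uniform
$\sigma\in\fS$. The condition fails with probability at most $\binom K2/m$. As
$|Z|=1$, conditioning changes $\E Z$ by at most twice this number.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $w$ have law $P$, and take $\omega=\omega(w)$.

(1) This follows from Lemma \ref{tight}, since $|\omega|\leq V(w)$.

(2) Conjugation changes neither $[e]$ nor $\varepsilon_e$, so we may take $e$
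diagonal. Then $|\varphi([e])|=|\inpr{a}{e}|\leq|\inpr{w}{e}|+V(w)$, and Lemma
\ref{tight} applies again.

(3) Both $\chi$ and $\chi_\omega$ are class functions, so we may take
$u=z\in\T^X$. By the invariance of $P$, the number $\chi(z)$ is the expectation of
the orbit average in Lemma \ref{sampling}. The hypothesis of that lemma fails with
probability at most $\eta(K)+2K^2/m$, by Lemmas \ref{tight} and \ref{simple}. When
it fails, the difference in question is still at most $2$. The total error is
therefore at most $K^2/m+2(\eta(K)+2K^2/m)$.
\end{proof}

\section{Products of extreme traces}

For $\tau\in\ex T(A)$, let $(\pi_\tau,\cH_\tau,\xi_\tau)$ be the GNS triple. The
group $G$ acts unitarily on $\cH_\tau$ by conjugation:
$$\alpha_\tau(v)\pi_\tau(x)\xi_\tau=\pi_\tau(vxv^*)\xi_\tau,\qquad x\in A.$$

\begin{lemma}\label{mixing}
Every finite dimensional $\alpha_\tau$-invariant subspace $L$ of $\cH_\tau$ is
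contained in $\C\xi_\tau$.
\end{lemma}

\begin{proof}
Let $r=\dim L\geq1$, and write $A_n=\bigoplus_iM_{d_i}(\C)$ for any $n$ with
$m_n>r$. The Lie algebra of the connected group $SU(d_i)$ is simple, and its
dimension $d_i^2-1$ exceeds $\dim U(r)=r^2$. So $\prod_iSU(d_i)$ acts trivially on
$L$. This group generates $A_n$ as an algebra, hence the vectors of $L$ commute
with $\pi_\tau(A_n)$. By Lemma \ref{size} this holds for all large $n$. Thus they
commute with the factor $\pi_\tau(A)''$, and are scalars.
\end{proof}

\begin{prop}\label{extreme}
If all the traces in $\omega\in\Omega(A)$ are extreme, then
$\chi_\omega\in\ex\Char(G)$.
\end{prop}

\begin{proof}
Multiplication by $\Det_\varphi$ is an affine bijection of $\Char(G)$, so we may
assume $\varphi=0$. Let $(\pi_k,\alpha_k,\cH_k,\xi_k)$, $1\leq k\leq p+q$, be the
above data for the traces $\tau_i$, followed by the complex conjugates of the data
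for the traces $\tau'_j$. Here we regard $\pi_k$ as a representation of $G$. The
tensor product $(\pi,\alpha,\cH,\xi)$ satisfies
$$\chi_\omega(u)=\inpr{\pi(u)\xi}{\xi},\qquad
\alpha(v)\pi(u)\xi=\pi(vuv^*)\xi,\qquad u,v\in G.$$

We claim that every $\alpha$-invariant vector $\zeta\in\cH$ lies in $\C\xi$. Fix
$k$, and view $\zeta$ as a Hilbert--Schmidt operator $T$ from the conjugate space of
$\bigotimes_{l\neq k}\cH_l$ to $\cH_k$. Invariance implies that the compact operator
$TT^*$ commutes with $\alpha_k(G)$. Its eigenspaces for non-zero eigenvalues are
finite dimensional and invariant, so they lie in $\C\xi_k$ by Lemma \ref{mixing}.
Hence the range of $T$ lies in $\C\xi_k$. This holds for every $k$, which proves
the claim.

Now let $\chi_\omega=(\psi+\psi')/2$ with $\psi,\psi'\in\Char(G)$. Then
$\psi=\inpr{\pi(\cdot)\xi}{\zeta}$ for a unique $\zeta$ in the closed span $\cK$ of
$\pi(G)\xi$. The space $\cK$ is $\alpha$-invariant, and
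$$\inpr{\pi(u)\xi}{\alpha(v)^*\zeta}=\psi(vuv^*)=\psi(u).$$
By uniqueness $\zeta$ is $\alpha$-invariant. So $\psi$ is a multiple of
$\chi_\omega$, and therefore equal to it.
\end{proof}

\section{Unital simple AF algebras}

\begin{theorem}\label{integral}
For every $\chi\in\Char(G)$ there is a Borel probability measure $\nu$ on
$\Omega(A)$ such that
$$\chi(u)=\int_{\Omega(A)}\chi_\omega(u)\,d\nu(\omega),\qquad u\in G.$$
\end{theorem}

\begin{proof}
By Lemma \ref{size} we may assume $m_1\geq2$. Choose a balanced $F\in A_1$. It is
balanced in every $A_n$, since an irreducible representation of $A_n$ restricts to
a direct sum of irreducible representations of $A_1$. Apply Proposition
\ref{finite} to $\chi|_{G_n}$ and $F$, and call the resulting random element
$\omega_n\in\Omega(A_n)$. The function $\eta$ does not depend on $n$. Neither does
$\varepsilon_e$, for a fixed projection $e\in A_l$ and $n\geq l$.

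Fix $l$, and choose a minimal projection $e_i$ in each summand of $A_l$. The
conditions $|\omega|\leq K$ and $\max_i|\varphi([e_i])|\leq2K$ define a compact
subset of $\Omega(A_l)$. So, by parts (1) and (2) of the proposition, the laws of
$\omega_n|_{A_l}$, $n\geq l$, are tight. By a diagonal argument, there is a
subsequence along which they converge weakly to a probability measure $\nu_l$, for
every $l$. The restriction maps are continuous, so the measures $\nu_l$ are
consistent and define a probability measure $\nu$ on $\Omega(A)$.

Let $u\in G_l$. Along the subsequence, $\E\chi_{\omega_n}(u)$ tends to
$\int\chi_\omega(u)\,d\nu(\omega)$. By part (3) and Lemma \ref{size}, this limit is
within $2\eta(K)$ of $\chi(u)$ for every $K$. Finally, $\eta(K)\to0$ as
$K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The listed characters are indecomposable by Proposition \ref{extreme}. Conversely,
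let $\chi\in\ex\Char(G)$, take $\nu$ as in Theorem \ref{integral}, and pick
$\omega_0$ in the support of $\nu$. The $\nu$-average of $\chi_\omega$ over a Borel
set of positive measure is a character; it is continuous on each $G_n$ by bounded
convergence. As $\chi$ is indecomposable, every such average equals $\chi$.
Averaging over shrinking neighborhoods of $\omega_0$ gives $\chi=\chi_{\omega_0}$.

It remains to see that each trace $\tau$ in $\omega_0$ is extreme. Write
$\chi=\tau\psi$ or $\chi=\overline{\tau}\psi$, where the character $\psi$ is the
product of the remaining factors. Suppose $\tau=(\rho+\rho')/2$ with
$\rho,\rho'\in T(A)$. Indecomposability of $\chi$ gives $\rho(u)=\tau(u)$ whenever
$\psi(u)\neq0$. This applies to $u=e^{\sqrt{-1}th}$ for self-adjoint $h\in A_n$ and
small $t$. Differentiating at $t=0$ gives $\rho(h)=\tau(h)$, and so $\rho=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
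Restriction to the dense subgroup $G$ is an injective affine map from $\Char(U(A))$
to $\Char(G)$. Hence the listed characters are indecomposable, by (1).

Conversely, let $\chi\in\ex\Char(U(A))$, and suppose $\chi|_G=(\psi+\psi')/2$ with
$\psi,\psi'\in\Char(G)$. Then $1-\Re\psi\leq2(1-\Re\chi)$ on $G$. By \eqref{uc},
$\psi$ is uniformly continuous in norm, so it extends to a character of $U(A)$. The
same holds for $\psi'$, and therefore $\psi=\psi'$. Thus $\chi|_G$ is
indecomposable, and it has the form given in (1).

Suppose that $\varphi\neq0$. For all large $n$, the unit $e_n$ of some summand of
$A_n$ has $k_n=\varphi([e_n])\neq0$. This integer is a multiple of the size of the
summand, so $|k_n|\geq m_n\to\infty$. The unitaries
$u_n=\exp(\pi\sqrt{-1}\,e_n/k_n)$ tend to $1$ in norm, while $\Det_\varphi u_n=-1$.
Then $\chi(u_n)\to-1$, which contradicts the continuity of $\chi$. Hence
$\varphi=0$, and the formula for $\chi$ extends from $G$ to $U(A)$ by density.
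\end{proof}

\begin{example}\label{CAR}
The CAR algebra $A=\varinjlim M_{2^n}(\C)$ has a unique tracial state $\tau$, and
$\Hom(K_0(A),\Z)=\Hom(\Z[1/2],\Z)=0$. So $\Omega(A)=\Z_{\geq0}^2$, and Theorem
\ref{integral} says that every character of $\varinjlim U(2^n)$ is a countable
convex combination of the functions $\tau^p\overline{\tau}^q$.
\end{example}

\section{Type II$_1$ factors}

\begin{proof}[Proof of Theorem \ref{II1}]
The strong operator topology on $U(R)$ is given by the norm
$\|x\|_2=\tau(x^*x)^{1/2}$. Embed the CAR algebra $A$ unitally in $R$, and let
$\chi\in\Char(U(R))$. By Example \ref{CAR}, we have
$\chi=\sum c_{p,q}\tau^p\overline{\tau}^q$ on $G=U_\to(A)$, with $c_{p,q}\geq0$ and
$\sum c_{p,q}=1$. Both sides are continuous class functions on $U(R)$. Any unitary
of $R$ is a $\|\cdot\|_2$-limit of unitaries with finite spectrum whose spectral
projections have dyadic rational traces, and these are conjugate to elements of
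$G$. So the identity holds on all of $U(R)$.

As $\tau(U(R))$ is the closed unit disc, $\chi$ determines the function
$\sum c_{p,q}z^p\overline{z}^q$ on the disc, and hence its Taylor coefficients
$c_{p,q}$. Thus $\Char(U(R))$ is affinely isomorphic to the set of probability
measures on $\Z_{\geq0}^2$, whose extreme points are the point masses.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Belti\c{t}\u{a} and K.-H. Neeb,
\textit{Polynomial representations of $C^*$-algebras and their applications},
arXiv:1608.02445.

\bibitem{B83} R. P. Boyer,
\textit{Infinite traces of AF-algebras and characters of $U(\infty)$},
J. Operator Theory \textbf{9} (1983), 205--236.

\bibitem{B93} R. P. Boyer,
\textit{Representation theory of infinite-dimensional unitary groups},
Contemp. Math. \textbf{145} (1993), 381--391.

\bibitem{DF} P. Diaconis and D. Freedman,
\textit{Finite exchangeable sequences},
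Ann. Probab. \textbf{8} (1980), 745--764.

\bibitem{Di} J. Dixmier,
\textit{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{EI} T. Enomoto and M. Izumi,
\textit{Indecomposable characters of infinite dimensional groups associated with
operator algebras}, J. Math. Soc. Japan \textbf{68} (2016), 1231--1270;
arXiv:1308.6329.

\bibitem{Ka} O. Kallenberg,
\textit{Foundations of modern probability}, second edition, Springer, New York, 2002.

\bibitem{N} N. I. Nessonov,
\textit{Schur--Weyl duality for the unitary groups of II$_1$-factors},
arXiv:1312.0824.

\bibitem{NN} N. Nessonov and N. T. S. Ngo,
\textit{Indecomposable characters of the wreath product of a torus by the infinite
block-diagonal symmetric group}, arXiv:2609.25275.

\bibitem{OO} A. Okounkov and G. Olshanski,
\textit{Asymptotics of Jack polynomials as the number of variables goes to
infinity}, Internat. Math. Res. Notices (1998), no.~13, 641--682.

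\bibitem{Th} E. Thoma,
\textit{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar
unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.

\bibitem{VK} A. M. Vershik and S. V. Kerov,
\textit{Characters and factor representations of the infinite unitary group},
Soviet Math. Dokl. \textbf{26} (1982), 570--574.

\bibitem{V} D. Voiculescu,
\textit{Repr\'esentations factorielles de type II$_1$ de $U(\infty)$},
J. Math. Pures Appl. \textbf{55} (1976), 1--20.

\end{thebibliography}

\end{document}
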